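\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\op}[2]{\|#1\|_{#2\to#2}}

\title{Sharp bounds and endpoint results for N\"orlund operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
By a theorem of Stylogiannis, a N\"orlund operator $N_a$ with nonnegative
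weights is bounded on $H^p$, $1<p<\infty$, exactly when a quadratic testing
constant $\tau(a)$ is finite. We prove that its norm lies between constant
multiples of $\tau(a)^{1/2}$ and $\tau(a)^{1-1/p}$, and that every
intermediate size occurs. In particular, the $H^p$ and $H^2$ norms are not
comparable for $p\ne2$, which answers his question. Kernel testing in $H^p$
does not give the norm either. We also solve the endpoint problem on
$\BMOA$: the norm is attained, up to an absolute constant, on a single
function, and its finiteness is equivalent to a logarithmic version of the
testing condition. For $0<p\le1$ the condition $\tau(a)<\infty$ is neither
necessary nor sufficient, and for signed weights boundedness depends on $p$.
\end{abstract}
\maketitle

\section{Introduction}

N\"orlund operators are weighted versions of the Ces\`aro operator. Their
boundedness on $H^p$ is known to be independent of $p\in(1,\infty)$. How
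large can the norm be, and what happens at the ends of this range? We find
the optimal bounds for the norm and characterize boundedness on $\BMOA$.

Unless stated otherwise, a \emph{weight} is a sequence $a=(a_n)_{n\ge0}$
with $a_n\ge0$ and $a_0>0$. Write $A_n=a_0+\dots+a_n$, with $A_n=0$ for
$n<0$. For $f$ analytic in $\D$, define $N_af$ by
\[
 \wh{N_af}(n)=\frac1{A_n}\sum_{k=0}^na_{n-k}\wh f(k).
\]
The choice $a_n=1$ is the Ces\`aro operator, which is bounded on $H^p$ for
all $0<p<\infty$ \cite{Sis87,Sis90,Miao}. The action of general N\"orlund
matrices on $\ell^p$ was studied by Borwein and Cass \cite{BC}, Cass and
Kratz \cite{CK}, and Borwein \cite{Bo}.

Put $D_J=1+z+\dots+z^{J-1}$. The coefficients of $N_aD_J$ are
$R_J(n)=1-A_{n-J}/A_n$, and the testing constant of \cite{St} is
\[
 \tau(a)=\sup_{J\ge1}\frac{\|N_aD_J\|_2^2}{J}
 =1+\sup_{J\ge1}\frac1J\sum_{n\ge J}R_J(n)^2.
\]
We write $\op Tp$ for the norm of an operator on $H^p$, and $p'=p/(p-1)$.
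Stylogiannis \cite[Theorem~1.1]{St} proved that, for each $1<p<\infty$,
$N_a$ is bounded on $H^p$ if and only if $\tau(a)<\infty$, and that
\begin{equation}\label{eq:H2}
 \op{N_a}2\asymp\tau(a)^{1/2}.
\end{equation}
For $p\ne2$ his theorem bounds each of $\op{N_a}p$ and $\tau(a)$ by an
unspecified function of the other. He leaves open whether
$\op{N_a}p\asymp_p\op{N_a}2$, and also the problem of boundedness on $\BMOA$.

\subsection{The sharp bounds}

Our main result determines, up to constants, all possible values of the
pair $(\tau(a),\op{N_a}p)$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $\alpha_p=\min\{1/2,1/p'\}$ and $\beta_p=\max\{1/2,1/p'\}$.
\begin{enumerate}[label=(\roman*)]
\item Every weight satisfies
\begin{equation}\label{eq:main}
 c_p\,\tau(a)^{\alpha_p}\le\op{N_a}p\le C_p\,\tau(a)^{\beta_p},
\end{equation}
where $c_p,C_p>0$ depend only on $p$.
\item If $x\ge1$ and $x^{\alpha_p}\le y\le x^{\beta_p}$, there is a finitely
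supported weight with $\tau(a)\asymp x$ and $\op{N_a}p\asymp_py$.
\end{enumerate}
\end{theorem}

Of the two inequalities in \eqref{eq:main}, the one with exponent $1/2$ is
contained in \cite[\S4]{St}. The one with exponent $1/p'$ and part (ii) are
new. By (ii), the comparison $\op{N_a}p\asymp_p\op{N_a}2$ fails for every
$p\ne2$, and no other function of $\tau(a)$ is comparable to the norm.

One might hope to recover \eqref{eq:H2} by testing in $H^p$ itself. For
$\zeta\in\T$ put $D_{J,\zeta}(z)=D_J(\zeta z)$, and let
\[
 \Theta_p(T)=\sup_{J\ge1,\ \zeta\in\T}\frac{\|TD_{J,\zeta}\|_p}{\|D_J\|_p}.
\]

\begin{theorem}\label{thm:test}
Let $1<p<\infty$. The inequality $\op{N_a}p\le C\,\Theta_p(N_a)$ holds for all
weights, with $C$ independent of $a$, if and only if $p=2$. The same is true
if the functions $D_{J,\zeta}$ are replaced by the kernels
$k_w(z)=(1-wz)^{-1}$, $w\in\D$.
\end{theorem}

\subsection{The endpoints}

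On $\BMOA$ a testing theorem with absolute constants does hold, and one test
function is enough. Put
\[
 L(z)=\sum_{k\ge0}\frac{z^k}{k+1}=\frac1z\log\frac1{1-z},\qquad
 \sigma(a)=\sup_{J\ge1}\frac{\log^2(eJ)}J\sum_{n\ge J}R_J(n)^2.
\]

\begin{theorem}\label{thm:bmo}
For every weight the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $N_a$ is bounded on $\BMOA$;
\item $N_aL\in\BMOA$;
\item $\sigma(a)<\infty$.
\end{enumerate}
Moreover, $\|N_a\|_{\BMOA\to\BMOA}\asymp\|N_aL\|_{\BMOA}$ with absolute
constants.
\end{theorem}

A similar logarithm appears in the theorem of Siskakis and Zhao \cite{SZ} on
Volterra operators. At the other end, the exponent $1/p'$ in \eqref{eq:main}
tends to zero, and the characterization by $\tau(a)$ breaks down in both
directions. It also depends on the sign condition.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}[label=(\roman*)]
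\item If $A_n=e^{\sqrt n}$, then $\tau(a)=\infty$, but $N_a$ is bounded on
$H^p$ for every $0<p\le1$.
\item There is a weight with $\tau(a)<\infty$ such that $N_a$ is unbounded on
$H^p$ for every $0<p\le1$.
\item There is a real sequence $a$ with $1/2\le A_n\le3/2$ such that, for
$1<p<\infty$, $N_a$ is bounded on $H^p$ if and only if $p=2$.
\end{enumerate}
\end{theorem}

We do not obtain a characterization of boundedness for $0<p\le1$, nor a
formula for the $H^p$ norm of an individual $N_a$ when $p\ne2$.

\subsection{Outline and notation}

The argument in \cite{St} rests on a Littlewood--Paley inequality for the
intervals on which $A_n$ doubles. It is deduced there from the theorem of
Sj\"ogren and Sj\"olin \cite{SS}, with an unspecified constant.
Section~\ref{sec:lp} proves this inequality directly with a power bound.
Section~\ref{sec:bounds} combines it with the square functions of \cite{St}
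to give \eqref{eq:main}. Section~\ref{sec:examples} constructs the weights
for Theorems~\ref{thm:main}(ii) and~\ref{thm:test}. Sections~\ref{sec:bmo}
and~\ref{sec:limits} prove Theorems~\ref{thm:bmo} and~\ref{thm:limits}.

Integrals over $\T$ and measures $|E|$ refer to normalized arc length.
Subscripts on $\lesssim$ and $\asymp$ list the parameters on which constants
may depend. We write $P_I$ for the Fourier projection onto $I\subset\Z$, and
$S_m=P_{[0,m]}$. With $\varphi=\sum a_nz^n$ and
$\Lambda_{1/A}h=\sum\wh h(n)z^n/A_n$, we have $N_af=\Lambda_{1/A}(\varphi f)$.
For $1<p<\infty$ we use $\|D_J\|_p\asymp_pJ^{1/p'}$ and the vector-valued
M.~Riesz inequality: for arbitrary intervals $I_j$,
\begin{equation}\label{eq:riesz}
 \Bigl\|\Bigl(\sum_j|P_{I_j}h_j|^2\Bigr)^{1/2}\Bigr\|_p
 \lesssim_p\Bigl\|\Bigl(\sum_j|h_j|^2\Bigr)^{1/2}\Bigr\|_p
\end{equation}
(see \cite[Chapter~XV]{Zy}). For $n$ a power of two,
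$U_n=\sum_{i<n}\epsilon_iz^i$ is the Rudin--Shapiro polynomial \cite{Ru}. It
has $\epsilon_i=\pm1$ and $\|U_n\|_\infty\le\sqrt{2n}$, so
$\|U_n\|_p\asymp n^{1/2}$ for $p\ge1$.

\section{A quantitative Littlewood--Paley inequality}\label{sec:lp}

In this section $A_n\to\infty$. As in \cite[\S3]{St}, let $n_0=0$, let
$n_{j+1}$ be the first $n$ with $A_n\ge2A_{n_j}$, and put
$W_j=[n_j,n_{j+1})\cap\Z$. Define
\[
 \kappa=1+\sup_{J\ge1}\frac1J\,\#\{n\ge J:A_n\ge2A_{n-J}\}.
\]

\begin{theorem}[Littlewood--Paley constant]\label{thm:LP}
If $\kappa<\infty$ and $1<q\le2$, then every trigonometric polynomial $g$
satisfies
\[
 \Bigl\|\Bigl(\sum_j|P_{W_j}g|^2\Bigr)^{1/2}\Bigr\|_q
 \lesssim_q\kappa^{1/q-1/2}\|g\|_q.
\]
\end{theorem}

\subsection{Multipliers with a variable scale}

The next proposition is a multi-frequency estimate in which the frequencies
may change with the scale. The exponent and the height of the
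Calder\'on--Zygmund decomposition come from Nazarov, Oberlin and Thiele
\cite{NOT}, who treat a fixed finite set of frequencies. Closely related
multiscale estimates, expressed through Zygmund constants of the singular
set, are proved in \cite{BCDFPV}. We replace averages by smoothing operators
and sum the resulting pieces by duality, following Duong and McIntosh
\cite{DM} and Blunck and Kunstmann \cite{BK}.

Write $\Delta u(n)=u(n+1)-u(n)$.

\begin{proposition}[Multiplier estimate]\label{prop:mult}
Let $M\ge1$, and let $\rho:\Z\to\{1,2,\dots\}$ satisfy $|\Delta\rho|\le1$ and
\begin{equation}\label{eq:count}
 \#\{n:\rho(n)\le J\}\le MJ\qquad(J=1,2,\dots).
\end{equation}
Let $\mu$ be a finitely supported sequence on $\Z$, with values in a Hilbert
space, such that $|\mu|\le1$ and $|\Delta\mu|\le1/\rho$. Then
$T_\mu f=\sum_n\mu(n)\wh f(n)z^n$ satisfies
\[
 \|T_\mu f\|_q\lesssim_qM^{1/q-1/2}\|f\|_q\qquad(1<q\le2).
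\]
\end{proposition}

\begin{proof}
Parseval's identity gives $\|T_\mu f\|_2\le\|f\|_2$. By Marcinkiewicz
interpolation, it is enough to prove
\begin{equation}\label{eq:weak}
 |\{|T_\mu f|>\lambda\}|\lesssim M^{1/2}\|f\|_1/\lambda\qquad(\lambda>0).
\end{equation}

\smallskip\noindent\emph{Two kernel estimates.}
For an integer $J\ge1$, put $\chi_J=\min\{1,(2-\rho/J)_+\}$ and
\[
 \Phi_J=\sum_n\chi_J(n)z^n,\qquad K_J=\sum_n\mu(n)(1-\chi_J(n))z^n.
\]
Both $\chi_J$ and $J\Delta\chi_J$ are bounded by one and vanish where
$\rho>2J$. Hence \eqref{eq:count} and Parseval's identity give
\begin{equation}\label{eq:Phi}
 \int_\T(1+J^2|1-z|^2)|\Phi_J|^2\le4MJ.
\end{equation}
The difference sequence of $\mu(1-\chi_J)$ is
\[
 (1-\chi_J(n))\Delta\mu(n)-\mu(n+1)\Delta\chi_J(n).
\]
Its first term vanishes where $\rho\le J$, and dyadic summation of
\eqref{eq:count} gives $\sum_{\rho(n)>J}\rho(n)^{-2}\le4M/J$. Thus
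$\int_\T|1-z|^2|K_J|^2\lesssim M/J$. By Cauchy--Schwarz,
\begin{equation}\label{eq:K}
 \int_{|1-z|\ge1/J}|K_J|\lesssim J^{1/2}(M/J)^{1/2}=M^{1/2}.
\end{equation}

\smallskip\noindent\emph{The decomposition.}
Put $t=\lambda M^{-1/2}$. If $t\le\|f\|_1$, then \eqref{eq:weak} is trivial.
Otherwise, let $I$ range over the maximal dyadic arcs on which the mean of
$|f|$ exceeds $t$, and let $\Omega$ be their union. With $f_I=f\mathbf1_I$,
\[
 \|f_I\|_1\le2t|I|,\qquad|\Omega|\le\|f\|_1/t,\qquad
 |f|\le t\ \text{ a.e. off }\Omega.
\]
Set $J_I=1/|I|$ and $g_I=\Phi_{J_I}*f_I$.

Let $u\in L^2$, and let $\cM$ be the Hardy--Littlewood maximal operator. For
$\xi\in I$ and $J=J_I$, Cauchy--Schwarz and \eqref{eq:Phi} give
\[
 \int_\T|\Phi_J(z\bar\xi)u(z)|
 \le\Bigl(4MJ\int_\T\frac{|u(z)|^2}{1+J^2|z-\xi|^2}\Bigr)^{1/2}
 \lesssim M^{1/2}\inf_I(\cM|u|^2)^{1/2},
\]
where the integration is in $z$. Multiply by $|f(\xi)|$, integrate over $I$,
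and sum. Kolmogorov's inequality for the weak type $(1,1)$ operator $\cM$
yields
\[
 \sum_I|\langle g_I,u\rangle|
 \lesssim M^{1/2}t\int_\Omega(\cM|u|^2)^{1/2}
 \lesssim M^{1/2}t\,|\Omega|^{1/2}\|u\|_2.
\]
The same estimate holds for any subfamily of the arcs, so $\sum_Ig_I$
converges in $L^2$. The function $g=f\mathbf1_{\T\setminus\Omega}+\sum_Ig_I$
therefore satisfies
\[
 \|g\|_2^2\lesssim t\|f\|_1+Mt^2|\Omega|\lesssim M^{1/2}\lambda\|f\|_1.
\]

\smallskip\noindent\emph{The weak type bound.}
We have $T_\mu f=T_\mu g+\sum_IK_{J_I}*f_I$. Chebyshev's inequality handles
$T_\mu g$. The union of the tripled arcs $3I$ has measure at most
$3M^{1/2}\|f\|_1/\lambda$. Outside that union, \eqref{eq:K} bounds the $L^1$
norm of the remaining sum by $CM^{1/2}\sum_I\|f_I\|_1$. These three
estimates prove \eqref{eq:weak}.
\end{proof}

\subsection{The scale of the partition}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
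For $n\in\Z$, put
\[
 d_j(n)=\operatorname{dist}(n,W_j),\qquad
 \rho(n)=\min_j\bigl(\#W_j+d_j(n)\bigr).
\]
Then $|\Delta\rho|\le1$. If $\rho(n)\le J$, some $j$ satisfies
$n-J<n_j<n_{j+1}\le n+J$. Hence either $|n|<J$, or $n\ge J$ and
$A_{n+J}\ge2A_{n-J}$. The definition of $\kappa$ at scale $2J$ allows at most
$2J(\kappa-1)$ indices of the second kind. So \eqref{eq:count} holds with
$M=2\kappa$.

Define $\psi_j=(1-2d_j/\rho)_+$, which equals one on $W_j$. Suppose that
$\psi_j(n)\ne0$. Then $2d_j(n)<\rho(n)\le\#W_j+d_j(n)$, so
\[
 d_j(n)<\rho(n)/2<\#W_j.
\]
In particular, $\psi_j$ is finitely supported. The interval
$\{x:|x-n|<\rho(n)/2\}$ contains at most $\rho(n)$ integers, so it meets at
most three blocks of length greater than $\rho(n)/2$. Thus at most three of
the numbers $\psi_j(n)$ are nonzero. Since $\rho\psi_j=(\rho-2d_j)_+$ is
$3$-Lipschitz, we also have
\[
 \rho(n)|\Delta\psi_j(n)|
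 =\bigl|\Delta(\rho\psi_j)(n)-\psi_j(n+1)\Delta\rho(n)\bigr|\le4.
\]
As $4\sqrt6<10$, Proposition~\ref{prop:mult} applies to
$\mu=\frac1{10}(\psi_j)_{j\le j_0}$ for every $j_0$. Choose $j_0$ so that
$P_{W_j}g=0$ for $j>j_0$. Since $P_{W_j}g=P_{W_j}T_{\psi_j}g$, the theorem
follows from \eqref{eq:riesz}.
\end{proof}

\section{The norm estimates}\label{sec:bounds}

Suppose first that $A_n\to\infty$ and $\tau(a)<\infty$. Put
$\delta_m=A_m^{-2}-A_{m+1}^{-2}$ and
\[
 Q_mh=\sum_{n=0}^mA_n\wh h(n)z^n,\qquad
 \cQ h=\Bigl(\sum_{m\ge0}\delta_m|Q_mh|^2\Bigr)^{1/2}.
\]
We need three results of Stylogiannis, valid for $1<p<\infty$.
\begin{enumerate}[label=(S\arabic*)]
\item The best constant in $\|\cQ(N_af)\|_p\le C\|f\|_p$, over analytic
polynomials $f$, is $\asymp_p\tau(a)^{1/2}$
\cite[Theorems~2.1 and~4.3]{St}.
\item For $h\in H^p$, one has $\|\cQ h\|_p\lesssim_p\|h\|_p$ if $p\ge2$. If
$p<2$, then $\|\cQ h\|_p\lesssim_pB\|h\|_p$, where $B$ is the $L^p$ norm of
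the operator $g\mapsto(\sum_j|P_{W_j}g|^2)^{1/2}$ \cite[Theorem~4.7]{St}.
\item One has $\kappa\le1+4\tau(a)$. If $p\le2$, then
$\kappa\lesssim_p1+\op{N_a}p^{p'}$ \cite[Proposition~3.1]{St}.
\end{enumerate}

\begin{proposition}\label{prop:kappa}
Under these assumptions, for $1<p<\infty$,
\[
 \kappa^{-(1/p-1/2)_+}\tau(a)^{1/2}\lesssim_p\op{N_a}p
 \lesssim_p\kappa^{(1/2-1/p)_+}\tau(a)^{1/2}.
\]
\end{proposition}

\begin{proof}
By (S2) and Theorem~\ref{thm:LP},
\begin{equation}\label{eq:Q}
 \|\cQ h\|_q\lesssim_q\kappa^{(1/q-1/2)_+}\|h\|_q\qquad(1<q<\infty).
\end{equation}
Taking $q=p$ and $h=N_af$, we obtain the lower bound from (S1).

For the upper bound, let $f,g$ be analytic polynomials and $h=N_af\in H^2$.
Since $\sum_{m\ge n}\delta_m=A_n^{-2}$,
\[
 |\langle h,g\rangle|
 =\Bigl|\sum_m\delta_m\langle Q_mh,Q_mg\rangle\Bigr|
 \le\|\cQ h\|_p\|\cQ g\|_{p'}.
\]
Estimate the first factor by (S1) and the second by \eqref{eq:Q} with $q=p'$.
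Duality between $H^p$ and $H^{p'}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $\tau(a)=\infty$, then $\op{N_a}p=\infty$ by \cite[Theorem~1.1]{St}. So
assume $\tau(a)<\infty$. Both quantities are at least one, because
$(N_a1)(0)=1$.

Let $A_n\to\infty$. Inserting $\kappa\le5\tau(a)$ in
Proposition~\ref{prop:kappa} gives the upper bound in \eqref{eq:main}. For
$p\ge2$ the lower bound is part of that proposition. For $p<2$, the second
estimate in (S3) gives
\[
 \tau(a)^{1/2}\lesssim_p\op{N_a}p^{1+p'(1/p-1/2)}=\op{N_a}p^{p'/2},
\]
as required.

If $(A_n)$ is bounded, apply this result to $a^\varepsilon=(a_n+\varepsilon)$.
It is shown in \cite[\S4.5]{St} that, for all $\varepsilon>0$,
\[
 \tau(a^\varepsilon)\le\tau(a)+1,\qquad
 \op{N_{a^\varepsilon}}p\lesssim_p\op{N_a}p+1,
\]
and that $\tau(a)$ and $\op{N_a}p$ do not exceed the lower limits of
$\tau(a^\varepsilon)$ and $\op{N_{a^\varepsilon}}p$ as
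$\varepsilon\downarrow0$. Both bounds therefore pass to $a$.
\end{proof}

\section{Extremal weights}\label{sec:examples}

\subsection{A limiting model}

For a finite set $Z=\{0=\nu_0<\dots<\nu_r\}$ of integers, put
\[
 T_Zf=\sum_{i<r}z^{\nu_i}S_{\nu_{i+1}-\nu_i-1}f+z^{\nu_r}f.
\]
Equivalently, $\wh{T_Zf}(n)=\wh f(d_Z(n))$, where $d_Z(n)$ is the distance
from $n$ to the last point of $Z\cap[0,n]$.

\begin{lemma}[Approximation]\label{lem:model}
Let $a_{\nu_i}=t^i$, and $a_n=0$ for $n\notin Z$. As $t\to\infty$, we have
$\op{N_a-T_Z}p\to0$ for $1<p<\infty$, and $\tau(a)\to\#Z$.
\end{lemma}

\begin{proof}
The entry $a_{n-k}/A_n$ tends to one if $k=d_Z(n)$ and to zero otherwise. This
deals with the finitely many entries in the rows $n<\nu_r$. For $n\ge\nu_r$,
the coefficients of $N_af$ are those of $\varphi f/A_{\nu_r}$, and
$\varphi/A_{\nu_r}\to z^{\nu_r}$ uniformly on $\T$. This proves norm
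convergence. Since $\Theta_2$ is a seminorm dominated by the operator norm,
$\tau(a)=\Theta_2(N_a)^2\to\Theta_2(T_Z)^2$. Finally,
$\|T_Zf\|_2^2\le\#Z\,\|f\|_2^2$, with equality for $f=D_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $M$ be a power of two, let $K\ge1$, and take
\[
 Z=\{0,1,\dots,M\}\cup\{2M,4M,\dots,2^KM\}.
\]
Then $\#Z=M+K+1$ and
\[
 T_Zf=f(0)D_M+\sum_{i<K}z^{2^iM}S_{2^iM-1}f+z^{2^KM}f.
\]
The terms of the middle sum have spectra in distinct dyadic intervals. The
classical Littlewood--Paley theorem and \eqref{eq:riesz} bound its norm by
$C_pK^{1/2}\|f\|_p$. On the other hand, $S_{M-1}$ splits $T_Z1$ into $D_M$
and a lacunary sum of $K+1$ monomials. Hence
\[
 \op{T_Z}p\asymp_pM^{1/p'}+K^{1/2}.
\]
Choose $M\asymp\min\{x,y^{p'}\}$ and $K\asymp\min\{x,y^2\}$. The condition
$y\ge x^{\alpha_p}$ gives $\#Z\asymp x$, and $y\le x^{\beta_p}$ gives
$M^{1/p'}+K^{1/2}\asymp y$. Now apply Lemma~\ref{lem:model}.
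\end{proof}

\subsection{Failure of kernel testing}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The case $p=2$ is \cite[Theorem~2.1]{St}. The expansion
\begin{equation}\label{eq:kernel}
 k_{r\zeta}=(1-r)\sum_{J\ge1}r^{J-1}D_{J,\zeta}
\end{equation}
and $\|k_w\|_p\asymp_p(1-|w|)^{-1/p'}$ give
$\|Tk_w\|_p\lesssim_p\Theta_p(T)\|k_w\|_p$ for bounded $T$. It therefore
suffices to disprove the first inequality for $p\ne2$.

Suppose that it holds. By Lemma~\ref{lem:model}, it holds for every $T_Z$.
Call a functional $\lambda\in(H^p)^*$ \emph{attainable} if, for each
$\varepsilon>0$, there are $Z$, $c>0$ and a unit vector $h\in H^p$ with
$\op{cT_Z-\lambda(\cdot)h}p<\varepsilon$. Since $\Theta_p$ is a seminorm
dominated by the operator norm, every attainable functional satisfies
\begin{equation}\label{eq:functional}
 \|\lambda\|\lesssim_p\sup_{J,\zeta}J^{-1/p'}|\lambda(D_{J,\zeta})|.
\end{equation}
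We construct attainable functionals that violate this. Fix a cell length $Q$.
For $0\in Y\subset\{0,\dots,Q-1\}$, put $B_Y=S_{Q-1}T_Y$. If
$Z=\{NQ\}\cup\bigcup_{i<N}(iQ+Y_i)$, then
\begin{equation}\label{eq:cells}
 T_Zf=\sum_{i<N}z^{iQ}B_{Y_i}f+z^{NQ}f.
\end{equation}

\smallskip\noindent\emph{The range $1<p<2$.}
Fix $k\ge1$, and put $Q=k+2$ and $\lambda(f)=\wh f(k+1)-\wh f(k)$. For
$s,t\in\{-1,1\}$, let $Y(s,t)$ consist of $0$, together with $1$ if $s=1$ and
with $k+1$ if $t=1$. Expand
\[
 B_{Y(s,t)}=B_0+sB_1+tB_2+stB_3,\qquad
 B_3=\tfrac14\sum_{s,t}st\,B_{Y(s,t)}.
\]
The coefficients of $B_{Y(s,t)}f$ of degree at most $k$ do not depend on $t$.
The coefficient of degree $k+1$ is $\wh f(0)$ for $t=1$, $\wh f(k)$ for
$(s,t)=(1,-1)$, and $\wh f(k+1)$ for $(s,t)=(-1,-1)$. Hence
$B_3f=\frac14\lambda(f)z^{k+1}$.

Let $n$ be a power of two and $N=n^2$. For $0\le i,j<n$, take
$Y_{i+nj}=Y(\epsilon_i,\epsilon_j)$, with Rudin--Shapiro signs. Writing
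$u=z^Q$, we obtain from \eqref{eq:cells}
\begin{align*}
 T_Zf={}&D_{n^2}(u)B_0f+U_n(u)D_n(u^n)B_1f+D_n(u)U_n(u^n)B_2f+u^Nf\\
 &+\tfrac14\lambda(f)\,z^{k+1}U_n(u)U_n(u^n).
\end{align*}
Because $1/p'<1/2$, the first line defines an operator of norm
$O_{p,k}(n^{1/2+1/p'})=o(n)$. The product $U_n(u)U_n(u^n)$ has $L^2$ norm $n$
and supremum at most $2n$, so its $L^p$ norm is at least $n/2$. Thus
$\lambda$ is attainable. But $\|\lambda\|\ge|\lambda(z^k)|=1$, while
$\lambda(D_{J,\zeta})$ vanishes for $J\le k$ and always has modulus at most
two. This contradicts \eqref{eq:functional} for large $k$.

\smallskip\noindent\emph{The range $2<p<\infty$.}
Fix $K\ge2$. Put $w_k=(k+1)^{-1/p}$ for $0\le k<K$, and $w_K=0$. Let
\[
 \lambda(f)=\sum_{k<K}w_k\wh f(k),\qquad\gamma=\sum_{k<K}w_k,\qquad Q>K.
\]
Choose $\ell\in\{1,\dots,K\}$ with probability
$\ell(w_{\ell-1}-w_\ell)/\gamma$, and then a residue class modulo $\ell$
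uniformly. Let $Y$ consist of $0$ and the members of this class in $[0,Q)$.
Then $d_Y<K$ on $[0,Q)$. For $K\le n<Q$, the probability that $d_Y(n)=k$ is
$w_k/\gamma$. Consequently,
\[
 \E B_Yf=\gamma^{-1}\lambda(f)D_Q+Ff,
\]
where $Ff$ has degree less than $K$ and coefficients bounded by $2\|f\|_p$.

Use independent copies $Y_i$ of $Y$ in \eqref{eq:cells}. The operator
$G=\sum_{i<N}z^{iQ}(B_{Y_i}-\E B_Y)$ depends only on
$\wh f(0),\dots,\wh f(K-1)$. At each point of $\T$, the function $G(z^k)$ is a
sum of $N$ independent centered variables bounded by $Q$. The
Marcinkiewicz--Zygmund inequality gives $\E\|G(z^k)\|_p\lesssim_pQN^{1/2}$.
For some choice of the cells, therefore,
\[
 \op{T_Z-\gamma^{-1}\lambda(\cdot)D_{NQ}}p\lesssim_pKN^{1/p'}+KQN^{1/2}.
\]
Divide by $\|D_{NQ}\|_p\asymp_p(NQ)^{1/p'}$, and let first $N$ and then $Q$
tend to infinity. Since $1/p'>1/2$, this shows that $\lambda$ is attainable.

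We have $|\lambda(D_{J,\zeta})|\le p'J^{1/p'}$. For
$f=\sum_{k<K}(k+1)^{-1/p'}z^k$, summation by parts gives
$|f(z)|\lesssim_p\min\{K,|1-z|^{-1}\}^{1/p}$ on $\T$. Thus
$\|f\|_p\lesssim_p(\log K)^{1/p}$, whereas $\lambda(f)\ge\log K$. This
contradicts \eqref{eq:functional} for large $K$.
\end{proof}

\section{Boundedness on BMOA}\label{sec:bmo}

\subsection{Window sums}

For $h$ analytic in $\D$, put
\[
 V_{J,\zeta}h(n)=\sum_{i<J}\zeta^i\wh h(n+i)\quad(n\ge0),\qquad
 \|h\|_*=\sup_{J,\zeta}J^{-1/2}\|V_{J,\zeta}h\|_{\ell^2}.
\]
The sequence $V_{J,\zeta}h$ is the image of $D_{J,\zeta}$ under the Hankel
matrix $(\wh h(n+i))$. By Bonsall's theorem \cite{Bon}, the norm of a Hankel
matrix is comparable to its supremum on normalized kernels $k_w$; see also
\cite[Lemma~2.4]{St}. By \eqref{eq:kernel}, it is then comparable to $\|h\|_*$.
The theorems of Nehari and Fefferman \cite[Chapter~1]{Pe} now give
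$\|h\|_*\asymp\|h\|_{\BMOA}$.

Let $L_J=\sum_{k=1}^J1/k\asymp\log(eJ)$. Since $\|D_J\|_1\lesssim L_J$, the
duality of $H^1$ and $\BMOA$ gives
\begin{equation}\label{eq:log}
 |V_{J,\zeta}h(n)|\lesssim L_J\|h\|_*.
\end{equation}
For $n\ge0$ we use the notation
\[
 r_J(n)=R_J(n+J)=1-\frac{A_n}{A_{n+J}},\qquad
 s_J(n)=\sum_{m=n+1}^{n+J}\frac{a_m}{A_m},\qquad g=N_aL.
\]

\begin{lemma}[Lower estimate]\label{lem:lower}
One has $L_Jr_J(n)\le2V_{2J,1}g(n)$. Consequently,
$\tau(a)\le1+\sigma(a)\lesssim\|g\|_*^2$.
\end{lemma}

\begin{proof}
Since $L=\sum_{K\ge1}D_K/(K(K+1))$ coefficientwise,
\[
 \wh g(m)=\sum_{K\ge1}\frac{R_K(m)}{K(K+1)}.
\]
Fix $1\le i\le K\le J$. Let $m$ run through $n+i,n+i+K,\dots$, stopping at the
first term $m_*\ge n+J$. Then $m_*<n+2J$, and
\[
 \sum_mR_K(m)\ge1-\prod_m\frac{A_{m-K}}{A_m}
 =1-\frac{A_{n+i-K}}{A_{m_*}}\ge r_J(n).
\]
The $K$ progressions are disjoint, so $\sum_{n\le m<n+2J}R_K(m)\ge Kr_J(n)$.
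Summing over $K\le J$ gives
\[
 V_{2J,1}g(n)\ge r_J(n)\sum_{K\le J}\frac1{K+1}\ge\tfrac12L_Jr_J(n).
\]
For the last assertion, take $\ell^2$ norms and use $\|g\|_*\ge\wh g(0)=1$.
\end{proof}

\begin{lemma}[Upper estimate]\label{lem:upper}
Let $\|f\|_*\le1$, and let $N_a$ act on sequences through its matrix. Then
\[
 |V_{J,\zeta}(N_af)(n)|\lesssim\bigl(N_a|V_{J,\zeta}f|\bigr)(n)+L_Jr_J(n)
 +\min\{V_{J,1}g(n),\,L_Js_J(n)\}.
\]
\end{lemma}

\begin{proof}
Grouping terms by the index of the weight, we write
$V_{J,\zeta}(N_af)(n)=\Sigma_1+\Sigma_2$, where
\[
 \Sigma_1=\sum_{m\le n}a_m\sum_{i<J}\frac{\zeta^i\wh f(n-m+i)}{A_{n+i}},\qquad
 \Sigma_2=\sum_{n<m<n+J}a_m\zeta^{m-n}\sum_{k<n+J-m}\frac{\zeta^k\wh f(k)}{A_{m+k}}.
\]
By summation by parts, the inner sum in $\Sigma_1$ equals
\[
 \frac{V_{J,\zeta}f(n-m)}{A_{n+J}}
 +\sum_{i=1}^J\Bigl(\frac1{A_{n+i-1}}-\frac1{A_{n+i}}\Bigr)V_{i,\zeta}f(n-m).
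\]
Using \eqref{eq:log} and $\sum_{m\le n}a_m=A_n$, we get
$|\Sigma_1|\le(N_a|V_{J,\zeta}f|)(n)+CL_Jr_J(n)$.

In $\Sigma_2$, the factors $1/A_{m+k}$ are nonincreasing in $k$. By
\eqref{eq:log}, the partial sums of $\zeta^k\wh f(k)$ are bounded by a constant
times those of $1/(k+1)$. Summation by parts therefore gives
\[
 |\Sigma_2|\lesssim\sum_{n<m<n+J}\ \sum_{k<n+J-m}\frac{a_m}{(k+1)A_{m+k}}.
\]
Every term on the right occurs in $V_{J,1}g(n)$. The double sum is also at most
$L_Js_J(n)$, because $A_{m+k}\ge A_m$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:bmo}]
Since $L\in\BMOA$, (i) implies (ii), and
$\|g\|_*\lesssim\|N_a\|_{\BMOA\to\BMOA}$. Lemma~\ref{lem:lower} shows that (ii)
implies (iii).

Assume (iii), and let $\|f\|_*\le1$. By \eqref{eq:H2}, the first two terms in
Lemma~\ref{lem:upper} have $\ell^2$ norm at most $C(1+\sigma(a))^{1/2}J^{1/2}$.
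Hence
\begin{equation}\label{eq:bmo}
 \|N_af\|_*\lesssim(1+\sigma(a))^{1/2}
 +\min\Bigl\{\|g\|_*,\ \sup_JJ^{-1/2}L_J\|s_J\|_{\ell^2}\Bigr\}.
\end{equation}
If (ii) holds, the right side is $\lesssim\|g\|_*$ by Lemma~\ref{lem:lower}.
This proves the norm comparison. To deduce (i) from (iii) alone, it remains to
show that the supremum in \eqref{eq:bmo} is finite.

For $2N\le n\le3N$ we have $R_{2N}(n)\ge1-A_N/A_{2N}$. Therefore
\begin{equation}\label{eq:slow}
 (1-A_N/A_{2N})^2\le2\sigma(a)/\log^2(2eN).
\end{equation}
It follows that $A_{2N}/A_N\to1$, so $B=\sup_{N\ge1}A_{2N}/A_N$ is finite. For
$n\ge J$,
\[
 s_J(n)\le(A_{n+J}-A_n)/A_n\le Br_J(n).
\]
The identity $s_{2J}(n)=s_J(n)+s_J(n+J)$ now gives
\[
 \|s_{2J}\|_{\ell^2}\le\|s_J\|_{\ell^2}+B\sigma(a)^{1/2}J^{1/2}/\log(eJ).
\]
Also $s_1=r_1\in\ell^2$. Iterating, we find
$\|s_{2^j}\|_{\ell^2}\lesssim_a2^{j/2}/(j+1)$. Since $s_J$ increases with $J$,
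this yields $\|s_J\|_{\ell^2}\lesssim_aJ^{1/2}/L_J$ for all $J$.
\end{proof}

\begin{remark}
By \eqref{eq:slow}, boundedness on $\BMOA$ forces $(A_n)$ to be slowly varying,
which excludes all Ces\`aro means of positive order. The harmonic means
$a_n=1/(n+1)$ are bounded on $\BMOA$. Indeed, for $n\ge J$ they satisfy
$L_JR_J(n)\le\log(1+J/(n+1-J))$, and $\log^2(1+1/x)$ is integrable on
$(0,\infty)$.
\end{remark}

\section{Small exponents and signed weights}\label{sec:limits}

Let $0<p\le1$. We use the Hardy--Littlewood inequality \cite[Theorem~6.2]{Du},
\begin{equation}\label{eq:HL}
 \sum_{k\ge0}(k+1)^{p-2}|\wh f(k)|^p\lesssim_p\|f\|_p^p\qquad(f\in H^p).
\end{equation}
Fix an integer $d>1/p$. Suppose that $N\ge1$, that $\phi\in C^d(\mathbb R)$ is
supported in an interval of length $2N$, and that $|\phi^{(i)}|\le BN^{-i}$ for
$0\le i\le d$. Repeated summation by parts gives
$|\sum\phi(n)z^n|\lesssim_dBN(1+N|1-z|)^{-d}$ on $\T$, and hence
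\begin{equation}\label{eq:bump}
 \Bigl\|\sum_n\phi(n)z^n\Bigr\|_p^p\lesssim_pB^pN^{p-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
\emph{(i) Testing is not necessary.}
We have $R_1(n)\sim1/(2\sqrt n)$, so $\tau(a)=\infty$. By \eqref{eq:HL} and the
subadditivity of $\|\cdot\|_p^p$, boundedness on $H^p$ will follow from
\begin{equation}\label{eq:column}
 \|N_az^k\|_p^p\lesssim_p(k+1)^{p-2}.
\end{equation}
For $n>k+1$, the $n$th coefficient of $N_az^k$ is $u_k(n)$, where
\[
 u_k(x)=\int_k^{k+1}\frac{e^{\sqrt{x-s}-\sqrt x}}{2\sqrt{x-s}}\,ds.
\]
Let $x\ge4(k+1)$, and let $w$ be complex with $|w-x|\le x/4$. For
$0\le v\le k+1$ we have $|w-v-x|\le x/2$. Thus, for $k\le s\le k+1$,
\[
 \operatorname{Re}\bigl(\sqrt w-\sqrt{w-s}\bigr)
 =\int_0^s\operatorname{Re}\frac1{2\sqrt{w-v}}\,dv\ge\frac{ck}{\sqrt x},
\]
with an absolute $c>0$. Cauchy's estimates give
$|u_k^{(i)}(x)|\lesssim_ix^{-i-1/2}e^{-ck/\sqrt x}$.

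Choose a smooth $\theta\ge0$, supported in $[1/2,2]$, with
$\sum_{j\in\Z}\theta(2^{-j}x)=1$ for $x>0$. Apply \eqref{eq:bump} to
$\theta(x/N)u_k(x)$ for $N=8(k+1)2^j$, $j\ge0$. These pieces contribute to
$\|N_az^k\|_p^p$ at most
\[
 C_p\sum_NN^{p/2-1}e^{-cpk/\sqrt{2N}}\lesssim_p(k+1)^{p-2}.
\]
The remaining part has degree less than $8(k+1)$. Its coefficients are at most
$A_{n-k}/A_n\lesssim e^{-c'\sqrt k}$, with an absolute $c'>0$. This proves
\eqref{eq:column}.

\smallskip\noindent\emph{(ii) Testing is not sufficient.}
Put $m_j=2^{4^j}$ and $\varphi=1+\sum_{j\ge1}2^{-j-1}z^{m_j}$. Then $\varphi$
and $1/\varphi$ belong to $H^\infty$, so $N_a$ is bounded on $H^p$ exactly when
$\Lambda_{1/A}$ is. This is the case for $p=2$, and hence $\tau(a)<\infty$.

Let $0<p\le1$. Take a smooth $\psi$ supported in $(-1,1)$ and equal to one on
$[-1/2,1/2]$. With $j\ge2$ and $N=m_j/2$, put
\[
 f=\sum_n\psi\Bigl(\frac{n-m_j}N\Bigr)z^n,\qquad f^+=f-S_{m_j-1}f.
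\]
On the spectrum of $f$, the sequence $(A_n)$ jumps only at $m_j$. Therefore
\[
 \Lambda_{1/A}f=f/A_{m_j-1}-\eta_jf^+,\qquad
 \eta_j=1/A_{m_j-1}-1/A_{m_j}\asymp2^{-j}.
\]
By \eqref{eq:bump}, $\|f\|_p^p\lesssim_pN^{p-1}$. By \eqref{eq:HL}, applied to
$z^{-m_j}f^+$,
\[
 \|f^+\|_p^p\gtrsim_p\sum_{k<N/2}(k+1)^{p-2}\gtrsim N^{p-1}\log N.
\]
Since $\eta_j^p\log N\gtrsim2^j\to\infty$, the multiplier $\Lambda_{1/A}$ is
unbounded on $H^p$.

\smallskip\noindent\emph{(iii) Signed weights.}
Choose integers $\xi_k$, $k\ge1$, such that the intervals
$[\xi_k-2^k,\xi_k+2^k]$ are disjoint subsets of $[1,\infty)$. We arrange that,
for each $s\ge0$, the points $\xi_k$ with $2^s\le k<2^{s+1}$ form an increasing
arithmetic progression. Let the corresponding signs $\omega_k$ be the
coefficients of $U_{2^s}$, in order. Define $a$ by
\[
 A_n=1+\eta\sum_{k\ge1}\omega_k\bigl(1-2^{-k}|n-\xi_k|\bigr)_+,
 \qquad0<\eta\le1/2.
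\]
Let $F_N$ be the Fej\'er kernel with coefficients $(1-|n|/N)_+$. Then
\[
 \varphi=(1-z)\sum_nA_nz^n=1+\eta\sum_k\omega_k(1-z)z^{\xi_k}F_{2^k}.
\]
On $\T$ we have $|1-z|F_N\lesssim\min\{N|1-z|,(N|1-z|)^{-1}\}$, so the last
series has uniformly bounded partial sums. Fix $\eta$ so small that
$\|\varphi-1\|_\infty\le1/2$. Again, $N_a$ is bounded on $H^p$ exactly when
$\Lambda_{1/A}$ is, and this holds for $p=2$.

Suppose that it holds for some $p\in(1,\infty)$. Since
$1/A_{\xi_k}=(1-\eta\omega_k)/(1-\eta^2)$, the map
$z^{\xi_k}\mapsto\omega_kz^{\xi_k}$ is bounded in the $H^p$ norm on the span of
these monomials. On the $s$th progression it interchanges two polynomials of
norms $\|D_{2^s}\|_p$ and $\|U_{2^s}\|_p$. Hence $2^{s/p'}$ and $2^{s/2}$ are
comparable uniformly in $s$, which forces $p=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCDFPV} O.~Bakas, V.~Ciccone, F.~Di~Plinio, M.~Fraccaroli,
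I.~Parissis and M.~Vitturi, \emph{Singular multipliers on multiscale Zygmund
sets}, arXiv:2406.17521.
\bibitem{BK} S.~Blunck and P.~C.~Kunstmann, \emph{Calder\'on--Zygmund theory for
non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat.
Iberoamericana 19 (2003), 919--942.
\bibitem{Bon} F.~F.~Bonsall, \emph{Boundedness of Hankel matrices}, J. London
Math. Soc. (2) 29 (1984), 289--300.
\bibitem{Bo} D.~Borwein, \emph{N\"orlund operators on $l_p$}, Canad. Math. Bull.
36 (1993), 8--14.
\bibitem{BC} D.~Borwein and F.~P.~Cass, \emph{N\"orlund matrices as bounded
operators on $l_p$}, Arch. Math. 42 (1984), 464--469.
\bibitem{CK} F.~P.~Cass and W.~Kratz, \emph{N\"orlund and weighted mean matrices
as operators on $l_p$}, Rocky Mountain J. Math. 20 (1990), 59--74.
\bibitem{DM} X.~T.~Duong and A.~McIntosh, \emph{Singular integral operators with
non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999),
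233--265.
\bibitem{Du} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{Miao} J.~Miao, \emph{The Ces\`aro operator is bounded on $H^p$ for
$0<p<1$}, Proc. Amer. Math. Soc. 116 (1992), 1077--1079.
\bibitem{NOT} F.~Nazarov, R.~Oberlin and C.~Thiele, \emph{A Calder\'on--Zygmund
decomposition for multiple frequencies and an application to an extension of a
lemma of Bourgain}, Math. Res. Lett. 17 (2010), 529--545.
\bibitem{Pe} V.~V.~Peller, \emph{Hankel Operators and Their Applications},
Springer, 2003.
\bibitem{Ru} W.~Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer.
Math. Soc. 10 (1959), 855--859.
\bibitem{Sis87} A.~G.~Siskakis, \emph{Composition semigroups and the Ces\`aro
operator on $H^p$}, J. London Math. Soc. (2) 36 (1987), 153--164.
\bibitem{Sis90} A.~G.~Siskakis, \emph{The Ces\`aro operator is bounded on $H^1$},
Proc. Amer. Math. Soc. 110 (1990), 461--462.
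\bibitem{SZ} A.~G.~Siskakis and R.~Zhao, \emph{A Volterra type operator on spaces
of analytic functions}, Contemp. Math. 232 (1999), 299--311.
\bibitem{SS} P.~Sj\"ogren and P.~Sj\"olin, \emph{Littlewood--Paley decompositions
and Fourier multipliers with singularities on certain sets}, Ann. Inst. Fourier
31 (1981), 157--175.
\bibitem{St} G.~Stylogiannis, \emph{Bounded N\"orlund operators on Hardy spaces},
arXiv:2611.33006.
\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge
University Press, 1959.
\end{thebibliography}
\end{document}
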